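\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Wide Gaps, One Cardinal at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Assume GCH and let $\kappa_0<\kappa_1<\cdots$ converge to $\kappa$.
We give a simpler proof of two theorems of Gitik:\\
(1) extenders over the $\kappa_n$'s that reach the next Mahlo cardinal
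suffice to push $2^\kappa$ above any given $\lambda$;\\
(2) extenders that reach the next fixed point of order $n$ suffice when no
inaccessible lies in $(\kappa,\lambda]$.\\
All cofinalities are preserved and no bounded subset of $\kappa$ is added.
The proof repeats the argument for a gap of two at each regular cardinal.
It uses neither morasses nor intersection properties of submodels.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\kappa$ be the limit of an increasing sequence
$\seq{\kappa_n\mid n<\omega}$. In [Gi] Gitik made $2^\kappa$ arbitrarily
large using extenders over the $\kappa_n$'s which are much shorter than
$\kappa$. His method has two parts.
\begin{enumerate}
\item Ordinals above $\kappa$ are assigned to coordinates of the extenders.
This collapses cardinals, so one identifies assignments whose types agree
to a depth that tends to infinity with $n$. For $2^\kappa=\kappa^{++}$
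nothing more is needed [Gi1].
\item For wider gaps the assignments must respect a system of elementary
submodels of all sizes between $\kappa$ and $\lambda$. A preparation adds
this system. It controls the intersections of the models, and it carries
along families of conditions of the main forcing.
\end{enumerate}
Most of the difficulty lies in (2). The method was developed and carried
further in [Gi2--Gi5] and [Me2]. As far as we know, all existing treatments
of arbitrary gaps keep such a system of models, or a morass-like version of
it. We shall replace (2) by repeated use of (1), and prove the following.

\begin{mainthm}
Suppose that for every $n$ there is an extender over $\kappa_n$ whose length
is the least Mahlo cardinal above $\kappa_n$. Then for each $\lambda>\kappa$
some generic extension has the same cofinalities and the same bounded
subsets of $\kappa$ as $V$, and satisfies $2^\kappa\ge\lambda$.
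\end{mainthm}

\begin{mainthm}
If no inaccessible lies in $(\kappa,\lambda]$, then it is enough that the
$n$-th extender have as its length the least fixed point of order $n$ of
the $\aleph$-function above $\kappa_n$.
\end{mainthm}

In [Gi], Theorem 1 makes an exception for successors of inaccessibles, and a
remark there suggests how to remove it. As in [Gi1], and implicitly in [Gi],
the ground model satisfies GCH. From an extender of length $\zeta$ over
$\kappa_n$ we need only an embedding $j_n\colon V\to M_n$ with critical
point $\kappa_n$ and $j_n(\kappa_n)\ge\zeta$, such that $M_n$ contains all
bounded sequences in $\zeta$ of length $<\kappa_n$. This holds under either
usual convention, $H(\zeta)\subseteq M_n$ or
${}^{\kappa_n}M_n\subseteq M_n$.

Here is the plan. Suppose that we have $\nu$ labels for sequences of
coordinates, and a model which knows only their types modulo finite. In
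Section 1 we assign $\nu^+$ new labels to the old ones by a $\nu$-closed
forcing. Its conditions are just $\in$-chains of models of a single size,
and the types of the new labels lie in a $\nu^+$-c.c.\ extension. In
Section 2 this step is repeated up to $\lambda$. In Section 3 we use the
resulting types as if they came from long extenders. Section 4 contains the
few changes needed for Theorem 2.

The types, the equivalence of conditions and the reflection argument of
Section 1 are adapted from [Gi1]. The idea of destroying the Mahlo cardinals
and then using inaccessibles of finite order comes from [Gi]. Our division
into intervals plays the role of the decomposition of Shelah used in
[Gi, Sec.~3], and resembles the walks of [To]. The forcing of Section 3 is a
variant of that of [Gi-Ma], with measures on functions as in [Me1]. What is
new is the form of the step in Section 1, which allows it to be repeated,
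and its iteration in Section 2.

We write $q\le p$ when $q$ is stronger, and ``$\nu$-closed'' refers to
sequences of length $<\nu$. We use the following standard facts; see [Je]
and [Cu].
\begin{itemize}
\item \emph{Intermediate models.} If a set $\Gamma\subseteq V$ lies in a
generic extension, then $V[\Gamma]$ is the extension by the complete
subalgebra generated by the values $\|x\in\dot\Gamma\|$. Its generic filter
is uniformly definable from $\Gamma$ and parameters in $V$.
\item \emph{Easton's lemma.} An $\eta$-closed forcing of $V$ adds no
$<\eta$-sequences of ordinals over an $\eta$-c.c.\ extension of $V$.
\item \emph{Laver's term forcing.} Order the $\mathcal B$-names for elements
of $\dot\cS$ by $\Vdash\dot q\le\dot p$. This poset is $\nu$-closed if
$\dot\cS$ is forced to be. A filter generic for it over $V^{\mathcal B}$
induces an $\cS$-generic filter over $V^{\mathcal B}$.
\end{itemize}

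\section{Passing from $\nu$ to $\nu^+$}

Until Section 4 we assume the hypothesis of Theorem 1. Call the
inaccessibles \emph{$0$-inaccessible}, and call inaccessible limits of
$k$-inaccessibles \emph{$(k+1)$-inaccessible}. Pick an $n$-inaccessible
$\beta_n$ strictly between $\kappa_n$ and the next Mahlo cardinal. Let
$H_n=H(\beta_n^+)$ and fix a bijection $\pi_n\colon H_n\to\beta_n^+$. For
$s\colon\gamma\to H_n$ with $\gamma<\kappa_n$, let
\[
U_n(s)=\{X\subseteq{}^\gamma\kappa_n\mid \pi_n\circ s\in j_n(X)\}.
\]
This is a $\kappa_n$-complete ultrafilter, and it projects onto the
ultrafilter of any subsequence of $s$. If $s(i)\ne s(i')$, it concentrates
on the $\sigma$ with $\sigma(i)\ne\sigma(i')$. Nothing else about the
extenders will be used. Formulas are evaluated at \emph{level} $n$ in the
structure $(H_n,\in,U_n)$. Let $N=\prod_nH_n$. ``Eventually'' means at all
but finitely many levels.

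\begin{definition}
A condition in $\cA$ is a sequence $a=\seq{a_n\mid n<\omega}$ of functions
$a_n\colon\gamma\to H_n$, with a common domain $\gamma<\kappa^+$, such that
$|\ran a_n|<\kappa_n$. Let $a'\le a$ if eventually $a'_n\supseteq a_n$.
\end{definition}

\begin{lemma}\label{base}
$\cA$ has size $\kappa^+$. It adds no $\kappa$-sequences of ordinals over
any extension of $V$ that has the same $\kappa$-sequences as $V$.
\end{lemma}

\begin{proof}
Changing finitely many levels gives an equivalent condition. So fewer than
$\kappa_\ell$ dense open sets can be met by a chain which increases at every
level $n\ge\ell$, taking unions at these levels at limit steps. Thus no
sequences of length $<\kappa$ are added, and $\kappa$ is singular.
\end{proof}

Fix a generic $G\subseteq\cA$. Until Section 3 all our models have the same
$\kappa$-sequences of ordinals as $V$.

A \emph{term} is a rudimentary function applied to finitely many variables
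$v_\alpha$. A statement about terms holds \emph{identically} if it holds
for every assignment of sets to the variables. We identify identically
equal terms. Let $T_\nu$ be the set of terms in the variables $v_\alpha$,
$\alpha<\nu$. Rudimentary functions allow $\Delta_0$-separation and
definition by $\Delta_0$-cases. They include application $y(x)$, with value
$\emptyset$ for $x\notin\dom y$. They are generated by a finite basis
[Jen], so their evaluation is defined in all $H_n$ by one formula.

\begin{definition}
Let $g\colon T_\nu\to T_{\kappa^+}$ be a substitution of terms for
variables, lying in some extension of $V[G]$. The \emph{value} $x[n]$ of
$x\in T_\nu$ at level $n$ is obtained by evaluating $g(x)$ at $a_n$, where
$a\in G$ has a large enough domain. The values of any $\kappa$ terms are
thus determined outside one finite set of levels.

The \emph{diagram} of $g$ is the set of triples $(\varphi,s,u)$, with
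$s\in\prod_nT_\nu^{<\kappa_n}$ and $u\in\prod_nH(\kappa_n^+)$, such that
eventually $\varphi(s_n[n],u_n)$ holds.

A family of tuples of terms satisfies $\varphi$ \emph{uniformly} if for each
subfamily of size $\le\kappa$, at all but finitely many levels, all its
members satisfy $\varphi$.
\end{definition}

Uniform truth can be read from the diagram. Indeed, it fails just when there
are members $\bar x_n$ of the family such that $\varphi(\bar x_n[n])$ fails
for infinitely many $n$. We often identify a term with its value in $N$,
modulo finite.

For the rest of this section let $V_\nu$ be a generic extension of $V$ which
contains the diagram $D$ of $g$, though not necessarily $g$ or $G$. Let
$\theta,\theta^*\in T_\nu$. We assume the following.
\begin{itemize}
\item In $V_\nu$, $\nu>\kappa$ is regular and $\nu^{<\nu}=\nu$. Every
element of $N$ is the value of a term.
\item $\theta^*$ is identically an ordinal. Eventually $\theta$ and
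$\theta^*$ are cardinals with $\kappa_n\le\theta<\cf\theta^*$ and
$\theta^{+\omega}<\theta^*$.
\item \emph{Covering holds at $\nu$ with $\theta$}. This means that every
$A\subseteq T_\nu$ in $V_\nu$ of size $<\nu$ is uniformly contained in some
$X\in N$ which eventually has size $\le\theta$.
\end{itemize}

Enumerate the formulas as $\varphi_i$, $i<\omega$, and define at each level
\[
\tp_k(y)=\{(i,u)\mid i<k,\ u\in H(\theta^{+k}),\ \varphi_i(y,u,\theta^*)\}.
\]
Then $\tp_k(y)\in H(\theta^{+k+1})$. For fixed $k$, the function $\tp_k$ is
defined from $\theta,\theta^*$ by the same formula at all levels. For
$y,y'\in N$ write $y\equiv y'$ if for each $k$, eventually
$\tp_k(y)=\tp_k(y')$.

\begin{definition}
$Z\in N$ is an \emph{elementary map} if it is eventually a function and
$y\equiv Z\circ y$ for some $y$ that maps a subset of $\theta$ onto $\dom Z$.

$M\in N$ is a \emph{model} if each formula is eventually absolute between
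$M$ and $(H_n,\in,U_n)$, and eventually $M$ is closed under
$\theta$-sequences and includes $H(\theta^{+\omega})\cup(\theta^*+1)$. A
term is \emph{good} if its value is a function from $\theta^*$ onto a model.
\end{definition}

Any sequence in $\dom Z$ indexed by a subset of $\theta$ has the form
$y\circ w$ with $w\in H(\theta^+)$. So the choice of $y$ is immaterial, and
elementary maps are closed under restrictions, inverses and composition.
For the same reason, for each formula $\varphi$ we eventually have
\begin{equation}\label{elem}
\varphi(s,u,\theta^*)\leftrightarrow\varphi(Z\circ s,u,\theta^*)
\quad\text{for all } s\in(\dom Z)^{<\kappa_n},\ u\in H(\theta^+).
\end{equation}

\begin{lemma}\label{forth}
Let $Y\in N$ eventually have size $\le\theta$.
\begin{enumerate}
\item An elementary map $Z$ with $\dom Z\subseteq Y$ extends to one with
domain $Y$.
\item For each model $M$ there is an elementary map of $Y$ into $M$ which is
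the identity on $Y\cap M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ map a subset of $\theta$ onto $Y$. Fix $k$ and let $t=\tp_k(y)$.
The assertion ``$z$ has an extension $y'$ with $\tp_k(y')=t$'' is true of
every restriction $z$ of $y$.

In (1), let $z$ be the part of $y$ with values in $\dom Z$. Since
$z\equiv Z\circ z$, the assertion is eventually true of $Z\circ z$. In (2),
let $z$ be the part with values in $M$. Then $z,t\in M$, so eventually there
is a witness $y'\in M$.

In either case choose $y'$ at level $n$ for the largest possible $k\le n$.
Then $y'\equiv y$, and $y(i)\mapsto y'(i)$ is the required map.
\end{proof}

For a term $\tau$ which is identically an ordinal, let $O(\tau)$ be the set
of terms which are identically ordinals $\le\tau$. Write $x\prec y$ if
$x=y(\xi_1)\cdots(\xi_m)$ for some $m\ge1$ and
$\xi_1,\dots,\xi_m\in O(\theta^*)$.

\begin{definition}
In $V_\nu$, let $\cS$ consist of the partial functions
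$p\colon\nu^+\to T_\nu$ of size $<\nu$ such that for each $\delta\in\dom p$
\begin{enumerate}
\item $p(\delta)$ is good;
\item $p(\alpha)\in\ran p(\delta)$ uniformly in $\alpha\in\dom p\cap\delta$.
\end{enumerate}
Let $q\le p$ if $q\supseteq p$, and $q(\alpha)\prec p(\delta)$ whenever
$\alpha\in\dom q\setminus\dom p$ and $\delta$ is the least element of
$\dom p$ above $\alpha$.
\end{definition}

The order is transitive because $\prec$ is. Its last clause is needed
because uniformity need not pass to countable unions.

\begin{lemma}\label{closed}
$\cS$ is $\nu$-closed. If $p\in\cS$, $x\in T_\nu$ and $\delta<\nu^+$ lies
above $\dom p$, then there is $q\le p$ with $\delta\in\dom q$ and
$q(\delta)(0)=x$ identically.
\end{lemma}

\begin{proof}
Let $\delta\in\dom p$. The model $\ran p(\delta)$ includes $\theta^*+1$ and
is closed under application. By (2), it therefore contains uniformly all
terms that are $\prec p(\delta')$ for some $\delta'\le\delta$. These include
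all the values that extensions of $p$ can add below $\delta$. Hence the
union of a decreasing chain of length $<\nu$ is a condition, and it is a
lower bound.

Next, let $X$ cover $\ran p$. Since $(\theta^*)^\theta=\theta^*$, there is a
good $f$ with $X\subseteq\ran f$ and $f(0)=x$ eventually. Redefining $f$ at
$0$ is a rudimentary operation, so we may assume that $f(0)=x$ identically.
Take $q=p\cup\{(\delta,f)\}$.
\end{proof}

Let $F\subseteq\cS$ be generic and $h=\bigcup F$. Let
$e\colon T_{\nu^+}\to T_\nu$ substitute $h(\alpha)$ for $v_\alpha$, or
$\emptyset$ if $\alpha\notin\dom h$.

\begin{lemma}\label{cc}
The diagram of $g\circ e$ lies in the extension of $V_\nu$ by a
$\nu^+$-c.c.\ quotient of $\cS$.
\end{lemma}

\begin{proof}
For partial functions $p,q\colon\nu^+\to T_\nu$ in $V_\nu$ with the same
domain, of size $<\nu$, write $p\sim q$ if some elementary map sends
$p(\alpha)$ to $q(\alpha)$ uniformly in $\alpha$. This is an equivalence
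relation, reflexivity being due to covering. It is definable from $D$. By
\eqref{elem}, a function equivalent to a condition is a condition.

\smallskip\noindent
\emph{Claim 1. If $p'\le p\sim q$, then there is $q'\le q$ with $q'\sim p'$.}

Let $Z$ witness $p\sim q$. For each new $\alpha$ that has a next element
$\delta$ in $\dom p$, write $p'(\alpha)=p(\delta)(\xi_1)\cdots(\xi_m)$.
Take a set $Y\supseteq\dom Z$ of size $\le\theta$ which covers $\ran p'$,
all these $\xi_i$, and all the intermediate terms
$p(\delta)(\xi_1)\cdots(\xi_i)$. Extend $Z$ to $Y$ by Lemma~\ref{forth}(1).
For such $\alpha$ put
\[
q'(\alpha)=q(\delta)(\xi'_1)\cdots(\xi'_m),
\]
where $\xi'_i\in O(\theta^*)$ is the term ``$Z(\xi_i)$ if this is an ordinal
$\le\theta^*$, and $0$ otherwise''. For the other new $\alpha$ put
$q'(\alpha)=Z(p'(\alpha))$, and let $q'$ agree with $q$ on $\dom p$. By
\eqref{elem}, $q'(\alpha)=Z(p'(\alpha))$ uniformly in $\alpha\in\dom p'$.
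This proves the claim.

\smallskip
Put $[p]\le[q]$ if $p'\le q$ for some $p'\sim p$. By Claim 1 this relation
is well defined and transitive, and $p\mapsto[p]$ is a projection.

\smallskip\noindent
\emph{Claim 2. $\cS/{\sim}$ has the $\nu^+$-c.c.}

By the $\Delta$-system lemma, among any $\nu^+$ conditions there are $p,r$
which agree on $d=\dom p\cap\dom r$ and satisfy
$d<\dom p\setminus d<\dom r\setminus d$. If $\dom r=d$ then $p\le r$.
Otherwise let $\delta=\min(\dom r\setminus d)$, $f=r(\delta)$ and $M=\ran f$.
Cover $\ran p$ by $Y$ and take $Z\colon Y\to M$ as in Lemma~\ref{forth}(2).
Let $q$ agree with $p$ on $d$. For $\alpha\in\dom p\setminus d$ put
$q(\alpha)=f(\xi_\alpha)$, where $\xi_\alpha\in O(\theta^*)$ is the term
\begin{center}
``the least $\xi<\theta^*$ with $f(\xi)=Z(p(\alpha))$, or $0$ if there is
none''.
\end{center}
The values of $p$ on $d$ lie uniformly in $Y\cap M$, where $Z$ is the
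identity. So $Z$ witnesses $p\sim q$. The other values of $q$ are
$\prec f$. Hence $q\cup r$ is a condition, as in the proof of
Lemma~\ref{closed}, and it extends both $q$ and $r$. This proves the claim.

\smallskip
The quotient generic determines $\dom h$, and each $[p]$ in it satisfies
$p\sim h\res\dom p$. A triple $(\varphi,s,u)$ mentions at most $\kappa$
variables. By $\nu$-closure, there is such a $p$ whose domain contains all
their indices that lie in $\dom h$. The value of $s_n$ is defined by a fixed
formula from the values of its variables and a code in $H(\kappa_n^+)$. So by
\eqref{elem}, substituting $p$ in place of $h$ does not change the eventual
truth of $\varphi(s_n[n],u_n)$. With $p$ substituted, this is decided by $D$.
\end{proof}

Covering will be maintained through the following notion, which refers only
to identities and so behaves well under unions. Let $\Theta$ be a set of
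terms which are identically ordinals. Let $\cl_\Theta(B)$ be the least set
of terms which includes $B$, is closed under rudimentary functions, and
includes $O(\tau)$ whenever it contains some $\tau\in\Theta$.

\begin{lemma}\label{onehull}
If the variables of $A\subseteq T_{\nu^+}$ are bounded in $\nu^+$, then
$e[A]\subseteq\cl_{\{\theta^*\}}(B)$ for some $B\in V_\nu$ of size $<\nu$.
\end{lemma}

\begin{proof}
Take $p\in F$ and $\delta\in\dom p$ above these variables. For
$\alpha\in\dom h\cap\delta$, the term $h(\alpha)$ is a member of $\ran p$ or
is $\prec$ one. So $B=\ran p\cup\{\theta^*\}$ works.
\end{proof}

\section{Reaching an arbitrary $\lambda$}

Increasing $\lambda$, we assume that it is the successor of a regular
cardinal above $\kappa$. Let $R$ be the set of regular cardinals in
$[\kappa^+,\lambda]$. The letters $\nu,\eta$ range over $R$.

\begin{lemma}\label{mahlo}
We may assume that every inaccessible $\mu\in R$ has a club subset
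consisting of singular cardinals.
\end{lemma}

\begin{proof}
Force with the Easton product, over such $\mu$, of the closed bounded sets
of singular cardinals in $(\kappa,\mu)$, ordered by end-extension. Let
$\rho$ be regular. The factors with $\mu\le\rho$ form a poset of size
$\le\rho$. In the product of the others, the conditions whose nonempty
coordinates reach above $\rho$ form a dense $\rho^+$-closed set. By Easton's
lemma, cofinalities and GCH are preserved and no $\kappa$-sequence is added.
In particular the $U_n$'s keep their properties.
\end{proof}

\begin{definition}\label{tree}
Starting from $[\kappa^+,\lambda]$, we divide each interval $[\nu,\nu']$ with
$\nu'>\nu^+$ into \emph{parts} $[\nu_j,\nu_{j+1}]$, $j<\gamma$, where
$\nu_0=\nu$. The parts are then divided in turn.
\begin{enumerate}
\item If $\nu'=\rho^+$ with $\rho$ regular, cut once, at $\rho$.
\item If $\nu'=\mu^+$ with $\mu$ singular and $\cf\mu\ge\nu$, cut once, at
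$(\cf\mu)^+$.
\item Otherwise $\nu'=\mu^+$ with $\cf\mu<\nu$, or $\nu'=\mu$ is
inaccessible. Take $\gamma=\cf\mu$ and points $\nu_j\in R$ increasing to
$\mu$, such that for limit $j<\gamma$ the cardinal $\sup_{i<j}\nu_i$ is
singular and $\nu_j$ is its successor. For inaccessible $\mu$ this uses
Lemma~\ref{mahlo}.
\end{enumerate}
\end{definition}

From now on ``interval'' means one of these. Along a branch the right end
drops at least at every second step, so branches are finite. Thus for each
$\eta<\lambda$ the intervals $I$ with $\min I\le\eta<\max I$ form a finite
chain, ending with $[\eta,\eta^+]$. If $\eta>\kappa^+$, then $\eta$ is a
division point $\nu_j$, $0<j<\gamma$, of exactly one of them. Each
inaccessible in $R$ is the right end of exactly one interval.

\medskip
By recursion on $\eta$ we define an Easton support product
\[
\cP_\eta=\cA\times\prod_{\nu<\eta}\cC_\nu ,
\]
where $\cC_\nu\in V$ is $\nu$-closed and has size $\le\nu^+$. Hence
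$|\cP_\eta|\le\eta$. Denote the generic by $G\times c$. In the extension we
define the following objects.
\begin{itemize}
\item Commuting substitutions $e_{\eta\nu}\colon T_\eta\to T_\nu$ for
$\nu\le\eta$. Values of terms in $T_\eta$ are computed through
$e_{\eta\kappa^+}$, whose diagram is denoted by $D_\eta$.
\item Commuting right inverses of these substitutions, called \emph{lifts}.
For $x\in T_\nu$ we write $x^{\nu'}$ for its lift to $T_{\nu'}$ if
$\nu'\ge\nu$, and for $e_{\nu\nu'}(x)$ if $\nu'\le\nu$. All these terms have
the same value.
\item If $\eta<\lambda$, terms $\theta_\eta,\theta^*_\eta\in T_\eta$, and a
term $b_I\in T_\eta$ for each interval $I$ with left end $\eta$.
\end{itemize}
Let $\Gamma_\eta\subseteq V$ code
$\seq{D_\nu,\theta_\nu,\theta^*_\nu\mid\nu\le\eta}$, and put
$V_\eta=V[\Gamma_\eta]$. This model does not depend on the choice of the last
two terms. Let $\mathcal B_\eta$ be the complete subalgebra generated by
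$\dot\Gamma_\eta$. By density every element of $N$ is the value of a variable
in $T_{\kappa^+}$, and hence of a term in $T_\eta$.

\medskip\noindent
{\bf Case 1.} $\eta=\nu^+$ with $\nu\in R$.

Let $\cS_\nu\in V_\nu$ be the forcing of Section 1 for
$D_\nu,\theta_\nu,\theta^*_\nu$. Let $\cC_\nu$ be the term forcing of
$\mathcal B_\nu$-names for its elements, modulo forced equality. It has size
$\le\nu^+$, since $\mathcal B_\nu$ has a dense subset of size $\le\nu$. The
induced generic gives $h_\nu$ and $e_{\eta\nu}$. Lift $x\in T_\nu$ to the term
$v_\delta(0)$, where $\delta$ is least such that $h_\nu(\delta)(0)=x$. Such a
$\delta$ exists by Lemma~\ref{closed}.

\medskip\noindent
{\bf Case 2.} $\eta=\mu^+$ with $\mu>\kappa$ singular, or $\eta=\mu$ is
inaccessible.

A \emph{thread} is an element of the inverse limit of the $T_\nu$, $\nu<\mu$,
under the substitutions. It is determined by any of its final segments. Each
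$x\in T_\nu$ gives a thread $x^\bullet=\seq{x^{\nu'}\mid\nu'<\mu}$. We choose
a list $\seq{z_\alpha\mid\alpha<\eta}$ of threads as follows.

If $\mu$ is singular, fix in $V$ cardinals $\mu_j\in R$, $j<\cf\mu$,
increasing to $\mu$, with $\mu_0>\cf\mu$. Fix also a $\mathcal B_{\mu_0}$-name
for an enumeration $\seq{f_\alpha\mid\alpha<\eta}$ of $\prod_jT_{\mu_j}$ as
computed in $V_{\mu_0}$. Let $z_\alpha$ be the thread which agrees with
$f_\alpha$ on a final segment, or the constant thread $\emptyset$ if there is
none.

If $\mu$ is inaccessible, let $\nu_j$, $j<\mu$, divide the interval with
right end $\mu$. Put $x_j=e_{\nu_j^+\nu_j}(v_0(0))\in T_{\nu_j}$ and
$z_j=x_j^\bullet$.

We shall see that every $x^\bullet$ occurs in the list. Set
$e_{\eta\nu}(v_\alpha)=z_\alpha(\nu)$. Lift $x$ to $v_\alpha$, where $\alpha$
is least such that $z_\alpha=x^\bullet$.

\medskip\noindent
{\bf The choice of $\theta_\eta$, $b_I$ and $\theta^*_\eta$.}

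Call a term \emph{large} if it is identically an ordinal and, for each $k$,
it is eventually $k$-inaccessible. Diagonalizing over $k$ gives:
\begin{equation}\label{room}
\parbox{.85\textwidth}{if $b$ is large and eventually $\theta<b$, then there
is a large $b'$ such that $b'\in b\cup\{0\}$ identically and $\theta<\cf b'$
eventually.}
\end{equation}
Let $\theta_{\kappa^+}$ have the value $\seq{\kappa_n\mid n<\omega}$, and let
$b_{[\kappa^+,\lambda]}$ be a large term with the value
$\seq{\beta_n\mid n<\omega}$. If $\eta$ is a division point $\nu_j$,
$0<j<\gamma$, of $I$, choose $\theta_\eta$ so that it is eventually a cardinal
in $[\kappa_n,b_I)$ and covering holds at $\eta$ with $\theta_\eta$.

Now go through the intervals $J\ne[\kappa^+,\lambda]$ with left end $\eta$,
from the longest to the shortest. If $J$ is a part of $I'$, obtain $b_J$ by
applying \eqref{room} to $b_{I'}^\eta$ and $\theta_\eta$. Finally let
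$\theta^*_\eta=b_{[\eta,\eta^+]}$. In every choice take the first suitable
term in a well-ordering fixed in $V$.

\medskip
The next five lemmas justify the recursion, and in particular give the
assumptions of Section 1. They are proved together with it, by induction on
$\eta$. For $\nu\le\eta$ write
\[
W_\nu=V_\nu[c\res[\nu,\eta)],\qquad\text{so that } W_\eta=V_\eta .
\]

\begin{lemma}\label{local}
The stages in $[\nu,\eta]$ can be carried out inside $W_\nu$. That is,
$W_\nu$ contains the sequence of their $\Gamma$'s and $b$'s, and of the
substitutions and lifts between them. In Case 2 every $x^\bullet$ occurs in
the list.
\end{lemma}

\begin{proof}
From $\Gamma_{\nu'}$ and $c(\nu')$ one computes $h_{\nu'}$. The diagram at a
later stage is computed from $D_\nu$ and the substitution into $T_\nu$.
Threads are recognized and compared by their final segments. So the recursion
from $\nu$ on needs further information only about the finitely many
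intervals $I$ with $\min I<\nu<\max I$. It needs the term $b_I^\nu$ and, if
$\max I$ is inaccessible, the sequence $\seq{x_j^\nu\mid\nu_j<\nu}$. This
sequence lies in $V_\nu$ by Lemma~\ref{lift} at stage $\nu$.

It remains to check the list. If $\mu$ is singular, we may first lift $x$ to
a stage $\ge\mu_0$. The first paragraph, applied to the stages below $\eta$,
shows that $\seq{x^{\mu_j}\mid j<\cf\mu}\in W_{\mu_0}$. By Lemma~\ref{dist} at
stage $\mu_0$ this sequence lies in $V_{\mu_0}$, so it is some $f_\alpha$.

If $\mu$ is inaccessible we argue by density. Given $x\in T_\nu$ and a
condition of $\cP_\mu$, pick $\nu_j>\nu$ above its support. Extend the
condition below $\nu_j$ to decide $x^{\nu_j}$, say as $y$. At coordinate
$\nu_j$ put a name for some $p\in\cS_{\nu_j}$ with $p(0)(0)=y$. This forces
$x_j=x^{\nu_j}$, and so $z_j=x^\bullet$.
\end{proof}

\begin{lemma}\label{dist}
In $V_\eta$, $\eta$ is regular and $\eta^{<\eta}=\eta$. An $\eta$-closed
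forcing of $V$ adds no $<\eta$-sequences of ordinals over $V_\eta$.
\end{lemma}

\begin{proof}
For $\eta=\kappa^+$ use Lemma~\ref{base}. In Case 1, Lemma~\ref{cc} places
$V_\eta$ inside an extension of $V$ by an $\eta$-c.c.\ forcing of size
$\eta$. Count names and apply Easton's lemma.

In Case 2, let $c'$ be generic over $V[G\times c]$ for the given forcing. For
$\nu<\mu$ we have $V_\eta[c']\subseteq W_\nu[c']$, and the latter is an
extension of $V_\nu$ by a $\nu$-closed forcing of $V$. So every
$<\nu$-sequence of ordinals in $V_\eta[c']$ lies in $V_\nu$. Since
$|\cP_\nu|\le\nu$, it follows that in $V_\eta$ the cardinal $\eta$ is regular
and $\eta^\rho=\eta$ for all $\rho<\mu$. This settles the inaccessible case.
If $\mu$ is singular, it follows further that $c'$ adds no $\mu$-sequences,
and that $2^\mu\le\eta^{\cf\mu}=\eta$.
\end{proof}

For $\nu\le\nu'\le\eta$ we now have $V_\nu\subseteq W_{\nu'}\subseteq W_\nu$,
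and these models have the same $<\nu$-sequences of ordinals. Hence
\begin{equation}\label{star}
V_\nu\text{ and }W_{\nu'}\text{ are closed under $<\nu$-sequences in }W_\nu .
\end{equation}

\begin{lemma}\label{lift}
Let $\min I<\eta<\max I$, and let $\nu_i$, $i<j$, be the division points of
$I$ below $\eta$. Suppose that $y_i\in T_{\nu_i}$ and that
$\seq{y_i\mid\nu\le\nu_i<\eta}\in W_\nu$ for all $\nu\le\eta$. Then
$\seq{y_i^\eta\mid i<j}\in V_\eta$.
\end{lemma}

\begin{proof}
We show by induction on $k\le j$ that $\seq{y_i^\nu\mid i<k}\in W_\nu$ for
all $\nu\le\eta$. Only limit $k$ needs attention, and then
$\delta=\sup_{i<k}\nu_i$ is singular.

If $\nu<\delta$, the entries with $\nu_i<\nu$ are given by the induction
hypothesis, and $W_\nu$ gets the others by substitution. If $\nu>\delta$,
pick $\rho\in R$ with $\cf\delta<\rho<\delta$. The sequence lies in $W_\rho$,
which obtains it by lifting $y_i^\rho$ for $\nu_i<\rho$ and $y_i$ for
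$\nu_i\ge\rho$. Its proper initial segments lie in $W_\nu$, so by
\eqref{star} it does too.
\end{proof}

\begin{lemma}\label{hull}
Let $\nu\le\eta$ and
$\Theta=\{(\theta^*_\rho)^\nu\mid\rho\in R\cap[\nu,\eta)\}$. For every
$A\subseteq T_\eta$ in $V_\eta$ of size $<\eta$ there is $B\subseteq T_\nu$ in
$V_\nu$ of size $<\nu$ such that $e_{\eta\nu}[A]\subseteq\cl_\Theta(B)$.
\end{lemma}

\begin{proof}
The case $\nu=\eta$ is trivial. Any substitution $e$ maps $\cl_\Theta(B)$ into
$\cl_{e[\Theta]}(e[B])$. So by induction it is enough to treat a cofinal set
of $\nu\in R\cap\eta$. In Case 1 use Lemma~\ref{onehull}. If $\eta$ is
inaccessible, take $\nu>|A|$ and $B=e_{\eta\nu}[A]$, which lies in $V_\nu$ by
\eqref{star}.

Let $\eta=\mu^+$ with $\mu$ singular, and take $\nu>\cf\mu$. Write
$A=\bigcup_{j<\cf\mu}A_j$, where $|A_j|<\rho_j\in R\cap(\nu,\mu)$. By
\eqref{star}, $e_{\eta\rho_j}[A_j]\in V_{\rho_j}$. So by induction there is a
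suitable $B_j\in V_\nu$ for $A_j$. Choose the $B_j$'s inside $W_\nu$. Their
union lies in $V_\nu$, again by \eqref{star}.
\end{proof}

\begin{lemma}\label{cover}
If $\eta$ is a division point $\nu_j$, $0<j<\gamma$, of $I$, then covering
holds at $\eta$ with some $\theta$ which is eventually a cardinal in
$[\kappa_n,b_I)$.
\end{lemma}

\begin{proof}
Let $\nu=\min I$, $b=b_I$, and $b_i=b_{[\nu_i,\nu_{i+1}]}$ for $i<j$. Let
$\Theta$ be as in Lemma~\ref{hull}. By construction each member of $\Theta$
is identically $\le$ some $b_i^\nu$, and each $b_i^\nu$ is identically in
$b\cup\{0\}$.

We first bound the $b_i$'s uniformly below $b$. By Lemmas~\ref{local} and
\ref{lift}, the set $\{b_i^\eta\mid i<j\}$ lies in $V_\eta$. It has size
$<\eta$, so Lemma~\ref{hull} provides a set $B$ for it. By covering at $\nu$,
$B$ is uniformly contained in some $Y$ of size $\le\theta_\nu<b$. At each
level let $X$ be the least rudimentarily closed set which includes $Y$ and
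for which $X\cap b$ is transitive. Eventually $|X|<b$, since $b$ is
inaccessible. Any $\kappa$ members of $\cl_\Theta(B)$ are generated from
$\kappa$ members of $B$, and induction on their generation shows that
$\cl_\Theta(B)$ is uniformly contained in $X$. So there is a cardinal
$\theta$, with $\theta_\nu\le\theta<b$ eventually, such that $b_i\le\theta$
uniformly in $i<j$.

It follows that the members of $\Theta$ are uniformly $\le\theta$. Now let
$A\subseteq T_\eta$ be any set in $V_\eta$ of size $<\eta$, and take $B$ and
$Y$ for it in the same way. Then $\cl_\Theta(B)$, and hence $A$, is uniformly
contained in the rudimentary closure of $Y\cup(\theta+1)$. This set has size
$\theta$.
\end{proof}

The recursion is complete. We need only the following consequence of it.

\begin{lemma}\label{prep}
$V_\lambda$ has the same cofinalities and $\kappa$-sequences as $V$. It
contains a set $L\subseteq\lambda$ of size $\lambda$ such that eventually
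$v_\alpha\ne v_\delta$, for any two distinct $\alpha,\delta\in L$.
\end{lemma}

\begin{proof}
Each $\nu\in R$ is regular in $W_\nu\supseteq V_\lambda$, by
Lemma~\ref{dist}. The forcing $\cP_\lambda$ has size $\le\lambda$ and adds no
$\kappa$-sequences. Let $\lambda=\nu^+$ and $L=\dom h_\nu$. This set is
unbounded in $\lambda$. It consists of the $\alpha$ for which eventually
$v_\alpha\neq\emptyset$, so it lies in $V_\lambda$. For $\alpha<\delta$ in $L$
we eventually have $v_\alpha\in\ran v_\delta$.
\end{proof}

\section{Adding $\lambda$ many $\omega$-sequences}

\begin{definition}\label{main}
A condition $p\in\cQ$ consists of a set $d\subseteq\lambda$ of size
$\le\kappa$, sets $d_n\subseteq d$ of size $<\kappa_n$, and nonempty sets
$p_n\subseteq{}^d\kappa_n$, for $n<\omega$, such that
\begin{enumerate}
\item each $\alpha\in d$ eventually belongs to $d_n$;
\item the members of $p_n$ agree outside $d_n$;
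\item eventually $\{\sigma\res d_n\mid\sigma\in p_n\}\in
U_n(\seq{v_\alpha[n]\mid\alpha\in d_n})$, where $d_n$ is identified with its
order type.
\end{enumerate}
Let $p'\le p$ if $d'\supseteq d$, eventually $d'_n\supseteq d_n$, and
$\sigma\res d\in p_n$ for all $n$ and all $\sigma\in p'_n$.
\end{definition}

Clause (3) is decided by $D_\lambda$, so $\cQ\in V_\lambda$. Note that
$|p_n|\le\kappa_n$.

\begin{lemma}\label{many}
In $V_\lambda$, $\cQ$ has the $\kappa^{++}$-c.c.\ and forces
$2^\kappa\ge\lambda$.
\end{lemma}

\begin{proof}
We have $2^\kappa=\kappa^+$. So among $\kappa^{++}$ conditions there are
$p,p'$ such that an order isomorphism of $d$ onto $d'$ fixes $d\cap d'$ and
carries $p$ to $p'$. Let $q_n$ be the set of functions on $d\cup d'$ whose
restrictions lie in $p_n$ and $p'_n$. It is nonempty, and its members agree
outside $d_n\cup d'_n$. Its projection to $d_n\cup d'_n$ is the intersection
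of the pullbacks of the two sets in (3), so it eventually has measure one.
This gives a common extension.

Any $\alpha\notin d$ can be added to $d$ and to all the $d_n$, and any single
$p_n$ can be shrunk to a singleton. So the generic determines a function
$t_\alpha\in\prod_n\kappa_n$ for each $\alpha<\lambda$. If $\alpha\ne\delta$
lie in $L\cap d$, then for large $n$ some $\sigma\in p_n$ has
$\sigma(\alpha)\ne\sigma(\delta)$. Hence the $t_\alpha$, $\alpha\in L$, are
distinct.
\end{proof}

\begin{lemma}\label{prikry}
Over $V_\lambda$, $\cQ$ preserves $\kappa^+$ and adds no bounded subsets of
$\kappa$.
\end{lemma}

\begin{proof}
We have $V_\lambda\subseteq V[c][G]$, and $V[c]$ has the same
$\kappa$-sequences as $V$. So it is enough to prove both statements for
$\cA*\dot\cQ$ over $V[c]$. We use the dense set of pairs $r=(a,p)$ such that
$p\in V$, $a$ forces $p\in\dot\cQ$, and $a$ decides the terms
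$e_{\lambda\kappa^+}(v_\alpha)$, $\alpha\in d$, and is defined on their
variables.

Call $r$ \emph{$\ell$-exact} if \ref{main}(3) holds at every level $n\ge\ell$,
with the values computed from $a_n$. Every pair is $\ell$-exact for large
$\ell$. For $\ell$-exact pairs write $r'\le_\ell r$ if $p'\le p$, if
$a'_n\supseteq a_n$ and $d'_n\supseteq d_n$ for all $n$, and if the levels
below $\ell$ are \emph{frozen}. Here level $n$ is frozen if the new values of
$a'_n$ are $\emptyset$, $d'_n=d_n$, and
$p'_n=\{\sigma\cup f_n\mid\sigma\in p_n\}$ for a single function $f_n$.

A $\le_\ell$-decreasing sequence $\seq{r^i}$ of length $<\kappa_\ell$ has a
$\le_\ell$-lower bound. Take the unions of the $a^i_n$, the $d^i$ and the
$d^i_n$, and let $p_n=\{\sigma\mid\sigma\res d^i\in p^i_n\text{ for all }i\}$.
A member of $p^i_n$ is determined by its restriction to $d^i_n$. So the
projection of $p_n$ to $d_n$ is the intersection of the pullbacks of the
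earlier projections, and it has measure one for $n\ge\ell$. A level that is
frozen from some point on stays frozen in the bound.

A \emph{stem} of $r$ of length $m$ is an element $\bar\sigma$ of
$\prod_{n<m}p_n$. There are fewer than $\kappa_m$ of these. Let
$r^\frown\bar\sigma$ be the result of replacing $p_n$ by $\{\sigma_n\}$ for
$n<m$.

\smallskip\noindent
\emph{Claim. Let $E$ be an open set of pairs and let $r$ be $\ell$-exact.
There is $r^*\le_\ell r$ such that every extension of $r^*$ in $E$ is
compatible with some $r^{*\frown}\bar\sigma\in E$.}

For $m=\ell,\ell+1,\dots$ in turn, go through the stems of length $m$,
building a $\le_m$-decreasing sequence. The levels below $m$ are frozen from
now on, so we may identify these stems along the construction. Let $r^\circ$
be the current pair and $\bar\sigma$ the current stem. If some
$r'\le_m r^{\circ\frown}\bar\sigma$ lies in $E$, pass to $r'$, with its $n$-th
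level enlarged to $\{\sigma\cup f_n\mid\sigma\in p^\circ_n\}$ for each $n<m$.
Take the lower bounds described above at limits, and at the end. This
gives $r^*$.

Let $r'\le r^*$ lie in $E$. Take $m\ge\ell$ such that $r'$ is $m$-exact, and
$a'_n\supseteq a^*_n$ and $d'_n\supseteq d^*_n$ for $n\ge m$. Shrink the levels
of $p'$ below $m$ to singletons, and let $\bar\sigma$ be the stem of $r^*$ to
which they restrict. Resetting $a'_n$ and $d'_n$ for $n<m$ gives an equivalent
pair, which was available when $\bar\sigma$ was treated. Hence
$r^{*\frown}\bar\sigma\in E$. This proves the claim.

\smallskip
Let $\rho<\kappa$. Any pair extends, for some $\ell$ with $\kappa_\ell>\rho$,
to an $\ell$-exact $r$ whose levels below $\ell$ are singletons. Given a name
for a function from $\rho$ to $\kappa^+$, apply the claim $\rho$ times, to the
sets of pairs deciding its values. The resulting pair leaves at most $\kappa$
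possibilities for each value, so it forces the function to be bounded. Thus
$\kappa^+$ is preserved.

Next apply the claim to $r$ and the set of pairs deciding a statement $\psi$.
Colour each stem $\bar\sigma$ according to whether $r^{*\frown}\bar\sigma$
forces $\psi$, forces $\neg\psi$, or does neither. The ultrafilter at level
$n\ge\ell$ is $\kappa_n$-complete, and there are fewer than $\kappa_n$ stems of
length $n$. So, working from the last coordinate down, we can shrink these
levels to sets of measure one on which the colour of a stem depends only on
its length. Call the result $r^{**}$. Some extension of $r^{**}$ decides
$\psi$, so by the claim some stem of $r^{**}$ has a deciding colour. All stems
of that length have this colour, and they give a predense set below $r^{**}$.
Hence $r^{**}\le_\ell r$ decides $\psi$. Repeating this $\rho$ times decides
any name for a subset of $\rho$.
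\end{proof}

By Lemmas~\ref{prep}, \ref{many} and \ref{prikry}, a $\cQ$-generic extension
of $V_\lambda$ satisfies the conclusion of Theorem~1. \hfill$\square$

\section{Working below the first inaccessible}

We now prove Theorem 2. Let $C^0$ be the class of infinite cardinals. Let
$C^{k+1}$ be the class of those $b\in C^k$ for which $C^k\cap b$ has order type
$b$. The members of $C^k$ are the \emph{fixed points of order $k$}. Each $C^k$
is closed and unbounded. If $\theta<b\in C^{k+1}$ and $\theta$ is an infinite
cardinal, then the $\theta^+$-th member of $C^k$ above $\theta$ lies below $b$
and has cofinality $\theta^+$.

Discard level $0$. For $n\ge1$ let $\beta_n$ be the $\kappa_n^+$-th member of
$C^{n-1}$ above $\kappa_n$. Then $\cf\beta_n>\kappa_n$, and $\beta_n^+$ is less
than the length of the $n$-th extender. In the definition of a large term
replace ``$k$-inaccessible'' by ``in $C^k$''. The preceding paragraph gives
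\eqref{room}. A large term above $\theta$ is eventually a limit cardinal above
$\theta^{+\omega}$, so $\theta^*_\eta$ still meets the requirements of
Section 1.

Inaccessibility of $b$ was used in just one other place, to bound the $b_i$'s
in Lemma~\ref{cover}. Since $R$ now contains no inaccessibles,
Definition~\ref{tree} divides an interval with left end $\nu$ into fewer than
$\nu$ parts. So $\{b_i^\nu\mid i<j\}$ is a set of size $<\nu$ in $W_\nu$, and it
lies in $V_\nu$ by \eqref{star}. By covering at $\nu$ it is uniformly contained
in a set of size $\le\theta_\nu<\cf b$. Hence it is uniformly bounded by a
cardinal below $b$. The rest of the proof is unchanged. \hfill$\square$

\end{document}
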